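\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{claim}[subsection]{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[subsection]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\err}{\operatorname{err}}

\begin{document}

\title{Planar duality and the threshold of surface codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bit flips in a surface code are decoded on a planar graph, and phase flips on its dual. Takeda, Sasamoto and Nishimori conjectured that the critical noise levels of two dual lattices satisfy $h(p_c)+h(p_c^*)=1$, where $h$ is the binary entropy. This would place every self-dual lattice at the hashing bound $0.11002\ldots$ We prove that the conjecture is false, even as an upper bound: there is a self-dual periodic planar lattice with $p_c\geq 0.112$.

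In the other direction, we show that the code of a planar graph with two terminals cannot correct independent bit and phase flips at rate $0.135$. This improves the no-cloning bound $0.14644\ldots$, also for the standard planar code on the square lattice. The proof is an induction by deletion and contraction, carried out on a graph and its dual at the same time.
\end{abstract}

\maketitle

\section{Introduction}

The surface code \cite{BK, DKLP} is a quantum error-correcting code built from a planar graph. If each qubit independently suffers a bit flip with probability $p$ and a phase flip with probability $p$, then decoding splits into two classical problems, one on the graph and one on its dual. Dennis, Kitaev, Landahl and Preskill \cite{DKLP} identified each of them with the random-bond Ising model on the Nishimori line. Extending a prediction of Nishimori and Nemoto \cite{NN}, Takeda, Sasamoto and Nishimori \cite{TSN} conjectured that the critical points of a lattice and its dual are related by
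\begin{equation}\label{TSN}
h(p_c)+h(p_c^*)=1,
\end{equation}
where $h(x)=-x\log_2x-(1-x)\log_2(1-x)$. For a self-dual lattice this gives $p_c=0.11002\ldots$, which is the \emph{hashing bound}, the threshold of random quantum codes.

The relation (\ref{TSN}) has been tested extensively. Numerical work finds small deviations on hierarchical lattices \cite{HB} and the value $p_c\approx 0.1092$ on the square lattice \cite{HPPV}, so it is now regarded as an accurate approximation. The thresholds of surface codes on other lattices have also been estimated to lie very near the hashing bound \cite{FT}. Much less has been proved. We know of no earlier rigorous counterexample to (\ref{TSN}) among periodic planar lattices. The best upper bound we know of in the literature, even for the square lattice, is
$$p\leq \tfrac12\bigl(1-\tfrac1{\sqrt2}\bigr)=0.14644\ldots,$$
which follows from the no-cloning theorem \cite{Cerf} or from a comparison with percolation \cite{AB, PW}.

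The purpose of this paper is to decide whether planar codes can exceed the first of these two numbers, and whether they can approach the second. Let $p_{\rm pl}$ be the best threshold of the surface codes of planar graphs with two terminals (definition \ref{threshold}). No periodicity and no bound on the degrees is assumed. We prove that
$$0.112\;\leq\; p_{\rm pl}\;\leq\; 0.135 .$$
The lower bound is achieved by a self-dual periodic lattice, which disproves (\ref{TSN}). For general dual pairs the relation fails by an unbounded factor: $h(p_c^*)$ can be arbitrarily many times larger than $1-h(p_c)$. We do not determine $p_{\rm pl}$, and we do not prove that the square lattice itself obeys the hashing bound.

The lower bound combines two known ideas. Repetition codes were shown to improve on hashing by Shor and Smolin \cite{SS}; see \cite{DSS, SmS} for further results, including the noise model used here. We follow such a code by Ar\i kan's polarization \cite{Arikan}, applied to bit and phase flips simultaneously as in the work of Renes, Dupuis and Renner \cite{RDR}. What we add is that the whole construction can be carried out with series and parallel connections, so that it stays planar.

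The upper bound is the main result. It starts from the method of Polyanskiy and Wu \cite{PW} and of Abbe and Boix-Adser\`a \cite{AB}, in which a noisy edge is replaced by a randomly deleted or contracted one. Below the no-cloning bound this cannot be done in a way that is favorable both for a graph and for its dual. We show that it can be done for the three edges of a triangle together. Euler's formula then supplies a suitable set of edges at every step of an induction.

Section \ref{background} recalls the necessary background. The counterexample to (\ref{TSN}) is constructed in section \ref{lower}. Section \ref{comparison} describes the comparison method and, as a warm-up, derives the no-cloning bound from it. The upper bound for planar networks is proved in section \ref{upper}. Unequal noise levels and other surfaces are considered in section \ref{generalizations}, and section \ref{questions} lists some open questions.

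\section{Background}\label{background}

This section fixes the notation for graphs and codes, and introduces the decoding problem.

\subsection{Networks and duality}
A \emph{rooted code} is a subgroup $\C\subset\{\pm1\}^{E\cup\{0\}}$, where $E$ is a finite set and $0\notin E$ is an extra coordinate, the root. The \emph{support} of a word is the set of coordinates where it equals $-1$. The dual code $\C^\perp$ consists of the words whose support meets the support of every word of $\C$ in an even number of elements.

For $e\in E$, \emph{deleting} $e$ means forgetting this coordinate. \emph{Contracting} $e$ means passing to the subgroup $x_e=1$ and then forgetting the coordinate. Duality exchanges the two operations; see \cite{Oxley} for this and for the other facts in this subsection.

A \emph{network} is a finite graph $G$, with loops and multiple edges allowed, together with two vertices $u,v$ called the terminals. It is \emph{planar} if $G$ is planar. Its code $\C(G)$ has a coordinate for each edge, and consists of the words
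$$x_{ab}=\sigma_a\sigma_b\quad(ab\in E),\qquad x_0=\sigma_u\sigma_v,$$
where $\sigma$ ranges over all assignments of signs to the vertices. Deletion and contraction of coordinates correspond to deletion and contraction of edges. A cycle of $G$ is the support of a word of $\C(G)^\perp$. The non-loop edges at a vertex other than $u,v$ form the support of a word of $\C(G)$.

Suppose that $G$ is connected and is drawn in a disk, with distinct terminals on the boundary. The \emph{dual network} $G^*$ has a vertex in each region of the disk, and its terminals lie in the regions along the two boundary arcs. Then $\C(G^*)=\C(G)^\perp$. The dual of a series connection of two networks is the parallel connection of their duals, and vice versa.

\subsection{Noisy observations}
Fix $0<p\leq 1/2$. Let $X$ be a uniformly random word of $\C$, and observe $Y_e=X_e\xi_e$ for $e\in E$. Here the signs $\xi_e$ are independent of each other and of $X$, and equal $-1$ with probability $p$. The problem is to recover $X_0$. With $M=\E(X_0\mid Y)$, set
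$$a_p(\C)=\E M^2,\qquad \err_p(\C)=\tfrac12\,\E(1-|M|).$$
The second quantity is the error probability of the best guess. Since $|M|\leq1$,
\begin{equation}\label{a and err}
2\err_p(\C)\;\leq\;1-a_p(\C)\;\leq\;4\err_p(\C).
\end{equation}
An observer can always add noise, so $a_p$ is nonincreasing in $p$.

\subsection{Surface codes}\label{codes}
Let $G$ be a connected planar network with distinct terminals, and let $\C=\C(G)$. The \emph{surface code} of $G$ has a qubit on each edge. Its stabilizers of the two types are given by the words of $\C$ and of $\C^\perp$ whose root coordinate is $1$, that is, by the non-terminal vertices and by the cycles of $G$. It encodes one qubit. The standard planar code \cite{BK, DKLP} is obtained from a rectangle of the square lattice by collapsing two opposite sides to terminals.

A pattern $\xi$ of bit flips has a \emph{syndrome} $s$, consisting of its products around the cycles of $G$. The decoder has to find the product $\ell$ of $\xi$ along a fixed path $\gamma$ from $u$ to $v$. Given $\xi$, the observation $Y$ is uniform among the patterns with syndrome $s$, and $X_0=\ell\prod_{e\in\gamma}Y_e$. Therefore
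\begin{equation}\label{syndrome}
|\E(X_0\mid Y)|=|\E(\ell\mid s)|.
\end{equation}
So the optimal decoder fails on bit flips with probability $\err_p(\C)$. In the same way, it fails on phase flips with probability $\err_p(\C^\perp)$.

\begin{Definition}\label{threshold}
The number $p_{\rm pl}$ is the supremum of those $p\leq1/2$ for which there are planar networks $G_k$ with
$$\err_p(\C(G_k))+\err_p(\C(G_k)^\perp)\longrightarrow0.$$
\end{Definition}

\subsection{The Nishimori point}
On an infinite periodic lattice $\mathcal L$, take independent uniform spins $\sigma$ and observe $Y_{ab}=\sigma_a\sigma_b\xi_{ab}$ on every edge. The lattice is \emph{ordered} at $p$ if $\E\bigl[\E(\sigma_a\sigma_b\mid Y)^2\bigr]$ does not tend to zero as the distance between $a$ and $b$ grows. This quantity is the two-point function of the $\pm J$ Ising model on the Nishimori line. The \emph{Nishimori point} $p_c(\mathcal L)$ is the supremum of the values $p\leq1/2$ at which $\mathcal L$ is ordered. We will use the following fact \cite{AMMSS}: there is $p_0>0$ at which the square lattice is ordered.

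\section{Series-parallel networks and the hashing bound}\label{lower}

For a connected network with distinct terminals, let
$$H_p(G)=H(\ell\mid s)$$
be the conditional entropy, in bits, of the variables of section \ref{codes}. Let $\varepsilon\in[0,1/2]$ be the conditional probability, given $s$, of the less likely value of $\ell$. Then $H_p(G)=\E h(\varepsilon)$, and $\err_p(\C(G))=\E\varepsilon\leq H_p(G)/2$ by (\ref{syndrome}). For a single edge $H_p=h(p)$, so the hashing bound is the solution of $H_p(G)+H_p(G^*)=1$ for this network.

\begin{theorem}\label{lower theorem}
Let $p=0.112$. For every $\delta>0$ there is a series-parallel network $N$ such that $\err_p(\C(N))$ and $\err_p(\C(N^*))$ are both less than $\delta$. In particular $p_{\rm pl}\geq0.112$. Moreover, there is a self-dual periodic planar lattice $\mathcal L$ with $p_c(\mathcal L)\geq0.112$, so that
$$h(p_c(\mathcal L))+h(p_c(\mathcal L^*))>1.01 .$$
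\end{theorem}

\begin{proof}
Write $G^-$ and $G^+$ for the series and the parallel connection of two copies of $G$. The first step is the polarization argument of \cite{Arikan, RDR}, expressed in terms of networks. We allow two different noise levels for later use.

\begin{lemma}\label{polar}
Let $G$ be a series-parallel network with $H_p(G)+H_{p^*}(G^*)<1$. Then there is a sequence with $G_0=G$ and $G_{k+1}\in\{G_k^-,G_k^+\}$ such that $H_p(G_k)\to0$ and $H_{p^*}(G_k^*)\to0$.
\end{lemma}

\begin{proof}
Let $(\ell_1,s_1)$ and $(\ell_2,s_2)$ be the variables of two copies of a network $K$. In $K^-$ the unknown is $\ell_1\ell_2$ and the syndrome is $(s_1,s_2)$. In $K^+$ the unknown is $\ell_1$ and the syndrome is $(s_1,s_2,\ell_1\ell_2)$. By the chain rule,
\begin{equation}\label{chain}
H_p(K^-)+H_p(K^+)=2H_p(K).
\end{equation}
Furthermore
\begin{equation}\label{increment}
H_p(K^-)-H_p(K)=\E\bigl[h\bigl(\varepsilon_1+\varepsilon_2(1-2\varepsilon_1)\bigr)-h(\varepsilon_1)\bigr],
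\end{equation}
where $\varepsilon_1,\varepsilon_2$ are independent copies of $\varepsilon$. The integrand is nonnegative, and it is positive when $\varepsilon_1<1/2$ and $\varepsilon_2>0$. For $\eta>0$, the laws on $[0,1/2]$ with $\eta\leq\E h(\varepsilon)\leq1-\eta$ form a weakly compact set. The right side of (\ref{increment}) is continuous and positive on this set, so it has a positive minimum there.

Now choose the signs by independent fair coins. By (\ref{chain}), $H_p(G_k)$ is a bounded martingale, so it converges almost surely. Its increments tend to zero, so the limit is $0$ or $1$. Taking expectations, the limit is $1$ with probability $H_p(G)$.

The networks $G_k^*$ are obtained from $G^*$ using the opposite signs, which are again fair coins. Hence $H_{p^*}(G_k^*)$ tends to $1$ with probability $H_{p^*}(G^*)$, and otherwise tends to $0$. The two probabilities add up to less than $1$, so with positive probability both limits are $0$.
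\end{proof}

Let $B_m$ consist of $m$ parallel edges, so that $B_m^*$ is a path with $m$ edges. For $p=0.112$ and $q=1-p$,
\begin{align*}
H_p(B_5)&=(p^5+q^5)\,h\Bigl(\frac{p^5}{p^5+q^5}\Bigr)+5pq(p^3+q^3)\,h\Bigl(\frac{p^3}{p^3+q^3}\Bigr)+10p^2q^2\,h(p)\\
&<0.00029+0.00728+0.05005<0.0577,\\
H_p(B_5^*)&=h\Bigl(\frac{1-0.776^5}{2}\Bigr)<0.9422 .
\end{align*}
The sum is less than $1$, and lemma \ref{polar} gives the networks $N$.

Take such a network with $\delta=p_0$. Form $\mathcal L$ from the square lattice by replacing each horizontal edge with $N$ and each vertical edge with $N^*$. The network $B_5$ is symmetric, up to isotopy, under exchanging its terminals and under exchanging its two sides. The operations $G\mapsto G^\pm$ preserve these symmetries, so the replacement is unambiguous. The dual of a horizontal copy of $N$ is a vertical copy of $N^*$, and the dual of a vertical copy of $N^*$ is a horizontal copy of $N$. Thus $\mathcal L$ is self-dual.

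Decode each copy of $N$ or $N^*$ separately, using its syndrome. This gives an estimate of $\sigma_a\sigma_b$ for every edge $ab$ of the square lattice. Whether the estimate is wrong depends only on the noise in that copy, and it is wrong with probability less than $p_0$. By adding independent noise we can make this probability exactly $p_0$. Since the square lattice is ordered at $p_0$, the lattice $\mathcal L$ is ordered at $0.112$. Finally $h(0.112)>0.505$, which completes the proof of theorem \ref{lower theorem}.
\end{proof}

\section{Comparison of channels and the no-cloning bound}\label{comparison}

The material in this section is a version of the method of \cite{AB, PW}. The order on channels used below is the $\chi^2$ form of the ``less noisy'' order, cf.\ \cite{MP}.

\begin{Definition}
Let $W$ be a channel with a finite input set. For a probability distribution $\pi$ and a real function $f$ on this set, let
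$$V_W(\pi,f)=\Var\,\E\bigl(f(Z)\mid W(Z)\bigr),\qquad Z\sim\pi,$$
where $W(Z)$ denotes the random output of the channel. An inequality between such expressions, written without arguments, is meant to hold for all $\pi$ and $f$.
\end{Definition}

For the noiseless channel we write $A=\Var f(Z)$. A channel with constant output has $V_W=0$. Suppose that $W$ multiplies a sign $Z$ by an independent sign of mean $\lambda$. Then
\begin{equation}\label{binary}
V_W\leq\lambda^2A .
\end{equation}
Indeed, it is enough to take $f(z)=z$. With $m=\E Z$ one has $A=1-m^2$ and $V_W=\lambda^2(1-m^2)^2/(1-\lambda^2m^2)$.

Fix a rooted code $\C$ and a set $S\subset E$, and let $Y'$ denote the observations outside $S$. Let $Z$ be a function of $X$. For a channel $W$ acting on $Z$ with fresh randomness, put
$$a[W]=\E\bigl[\E(X_0\mid W(Z),Y')^2\bigr].$$
For $T\subset S$, let $\C_T$ be the code obtained by contracting $T$ and deleting $S\smallsetminus T$. Note that
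\begin{equation}\label{dual minor}
(\C_T)^\perp=(\C^\perp)_{S\smallsetminus T}.
\end{equation}

\begin{lemma}\label{compare}
(1) Let $\alpha_i\geq0$ with $\sum\alpha_i=1$. If $V_W\leq\sum\alpha_iV_{W_i}$, then $a[W]\leq\sum\alpha_i\,a[W_i]$.

(2) For $T\subset S$ one has $\E\bigl[\E(X_0\mid X_T,Y')^2\bigr]=a_p(\C_T)$.
\end{lemma}

\begin{proof}
Given $Y'$, let $\pi$ be the conditional law of $Z$ and let $f(Z)=\E(X_0\mid Z,Y')$. The variables $X_0$ and $W(Z)$ are conditionally independent given $(Z,Y')$. Therefore
$$a[W]=\E\bigl[\E(X_0\mid Y')^2\bigr]+\E\,V_W(\pi,f).$$
The first term and the pair $(\pi,f)$ do not depend on $W$, which proves (1).

Given $X_T$, the word $X$ is uniform on a coset of the subgroup $\{x\in\C: x_T=1\}$. Multiplying by a fixed word of this coset moves it to the subgroup, and changes $X_0$ and $Y'$ by known signs. This proves (2).
\end{proof}

Here is the resulting proof of the no-cloning bound. Suppose $(1-2p)^2\leq1/2$, and take $S=\{e\}$. By (\ref{binary}) and lemma \ref{compare},
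$$a_p(\C)\leq\tfrac12a_p(\C_{\{e\}})+\tfrac12a_p(\C_\emptyset),$$
and the same holds for $\C^\perp$. By (\ref{dual minor}), the sum $a_p(\C)+a_p(\C^\perp)$ is at most the average of the corresponding sums for two smaller codes. When $E$ is empty, one of $\C,\C^\perp$ is trivial and the other is $\{\pm1\}$, so the sum equals $1$. By induction $a_p(\C)+a_p(\C^\perp)\leq1$ for every rooted code.

\section{An upper bound for all planar networks}\label{upper}

When $(1-2p)^2>1/2$, the argument above would need to contract an edge with probability greater than $1/2$ and also to delete it with probability greater than $1/2$. To get past this point we remove several edges at once. We now state the main result.

\begin{theorem}\label{upper theorem}
Let $0.135\leq p\leq1/2$, and let $\C$ be the code of a planar network. Then
$$a_p(\C)+a_p(\C^\perp)\leq2\,(0.73)^2=1.0658 .$$
Consequently $\err_p(\C)+\err_p(\C^\perp)>0.23$, and $p_{\rm pl}\leq0.135$.
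\end{theorem}

At $p=0.135$ equality holds for a single edge. In this sense no planar code does better at that noise level than an unencoded qubit.

\begin{proof}
The consequences follow from (\ref{a and err}). By monotonicity we may assume $p=0.135$. Put
$$\theta=1-2p=0.73,\qquad t=\theta^2=0.5329,$$
and write $a=a_p$. Call $S\subset E$ \emph{small} if $1\leq|S|\leq3$ and $S$ is the support of a word of $\C$ or of $\C^\perp$. The proof has two parts. We show first that a small set can be removed from any rooted code, and then that a planar network with more than one edge has a small set.

\begin{lemma}\label{reduction}
Let $\C$ be a rooted code and let $S$ be small. Then there is a random subset $T\subset S$ such that
$$a(\C)\leq\E\,a(\C_T)\qquad\text{and}\qquad a(\C^\perp)\leq\E\,a\bigl((\C_T)^\perp\bigr).$$
\end{lemma}

The case $|S|=3$ rests on two inequalities for channels with four inputs. For $-1/3<\lambda<1$, let $W_\lambda$ be the channel on a four-element set with transition probabilities
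$$W_\lambda(j\mid i)=\frac{1-\lambda}4+\lambda\,\delta_{ij},$$
and write $V_\lambda=V_{W_\lambda}$. The set has three partitions into two pairs. Each partition defines a channel which reports the pair containing the input. Let $D$ be the sum of the quantities $V_W$ for these three channels.

By continuity we may assume that all $\pi_i$ are positive, and we may subtract the mean from $f$. Put $v_i=\pi_if(i)$, so that $\sum v_i=0$. For a partition $P=ij|kl$, with its two pairs listed in a fixed order, put $c_P=v_i+v_j$ and $w_P=(\pi_i+\pi_j)(\pi_k+\pi_l)$. Then
\begin{equation}\label{forms}
A=\sum_i\frac{v_i^2}{\pi_i},\qquad D=\sum_P\frac{c_P^2}{w_P},\qquad V_\lambda=\sum_i\frac{\lambda^2v_i^2}{\lambda\pi_i+(1-\lambda)/4}.
\end{equation}

\begin{claim}\label{claim 1}
One has $\displaystyle\sum_iv_i^2\leq\frac D4$ and $\displaystyle\sum_i\frac{v_i^2}{1-\pi_i}\leq\frac D2$.
\end{claim}

\begin{proof}
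For a vector $g$ and $P=ij|kl$, let $\hat g_P=g_i+g_j-g_k-g_l$. Since $\sum v_i=0$ and $\hat v_P=2c_P$, Parseval's identity gives
\begin{equation}\label{parseval}
\sum_iv_ig_i=\frac12\sum_Pc_P\,\hat g_P .
\end{equation}
Taking $g=v$ gives $\sum v_i^2=\sum c_P^2$. The first inequality follows because $w_P\leq1/4$.

For the second, take $g_i=v_i/(1-\pi_i)$ and let $Q=\sum v_ig_i=\sum(1-\pi_i)g_i^2$. By (\ref{parseval}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{Q}
Q^2\leq\frac D4\sum_Pw_P\,\hat g_P^{\,2}.
\end{equation}
The number $w_P$ is the sum of $\pi_i\pi_j$ over the pairs $\{i,j\}$ that $P$ separates. A pair $\{i,j\}$ with complement $\{k,l\}$ is separated by two partitions. For these, $\hat g_P=(g_i-g_j)\pm(g_k-g_l)$ up to an overall sign. Hence
$$\sum_Pw_P\,\hat g_P^{\,2}=2\sum_{\{i,j\}}(\pi_i\pi_j+\pi_k\pi_l)(g_i-g_j)^2,$$
where the sum is over the six pairs. Apply the inequalities
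\begin{align*}
\pi_i\pi_j(g_i-g_j)^2&\leq(\pi_i+\pi_j)(\pi_jg_i^2+\pi_ig_j^2),\\
\pi_k\pi_l(g_i-g_j)^2&\leq2\pi_k\pi_l(g_i^2+g_j^2).
\end{align*}
(The two sides of the first one differ by $(\pi_jg_i+\pi_ig_j)^2$.) After summing over the pairs, the coefficient of $g_i^2$ is
$$\sum_{j\neq i}\bigl(\pi_i\pi_j+\pi_j^2+2\pi_k\pi_l\bigr)=\pi_i(1-\pi_i)+(1-\pi_i)^2=1-\pi_i .$$
So $\sum_Pw_P\hat g_P^{\,2}\leq2Q$, and (\ref{Q}) gives $Q\leq D/2$.
\end{proof}

\begin{claim}\label{claim 2}
For $0<\lambda<1$, any real $\beta$, and $0<\mu<1/3$,
\begin{align}
V_\lambda&\leq\frac{(\lambda-\beta)^2}{\lambda}\,A+\frac{\beta^2}{1-\lambda}\,D,\label{positive}\\
V_{-\mu}&\leq\frac{\mu^2}{1-\mu}\,D.\label{negative}
\end{align}
\end{claim}

\begin{proof}
We use $(b+b')^2/(x+x')\leq b^2/x+b'^2/x'$ for positive $x,x'$. First,
$$\frac{\lambda^2}{\lambda\pi_i+(1-\lambda)/4}\leq\frac{(\lambda-\beta)^2}{\lambda\pi_i}+\frac{4\beta^2}{1-\lambda}.$$
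Multiply by $v_i^2$ and sum. By (\ref{forms}) and claim \ref{claim 1} this gives (\ref{positive}).

For $\lambda=-\mu$ the denominator in (\ref{forms}) equals $\mu(1-\pi_i)+(1-3\mu)/4$. Taking $b=\mu$ and $b'=(1-3\mu)/2$, we get
$$\frac{(1-\mu)^2/4}{\mu(1-\pi_i)+(1-3\mu)/4}\leq\frac{\mu}{1-\pi_i}+(1-3\mu).$$
By claim \ref{claim 1},
$$V_{-\mu}\leq\frac{4\mu^2}{(1-\mu)^2}\Bigl(\frac\mu2+\frac{1-3\mu}4\Bigr)D=\frac{\mu^2}{1-\mu}\,D.\qedhere$$
\end{proof}

\begin{proof}[Proof of lemma \ref{reduction}]
By (\ref{dual minor}) the statement is symmetric in $\C$ and $\C^\perp$. So assume that $S$ is the support of a word $z\in\C^\perp$. Then $\prod_{e\in S}X_e=1$.

Let $X^*$ be a uniform word of $\C^\perp$, with observations $Y^*$. Multiplication by $z$ preserves the law of $X^*$, reverses all its signs on $S$, and changes nothing else. It follows that in the dual problem an observation of coordinates in $S$, noisy or exact, can be replaced by its class modulo a common sign. This does not change the conditional expectation of $X_0^*$.

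\smallskip
\emph{The case $|S|=1$.} An observation on $S$ carries no information in either problem, and we take $T=\emptyset$.

\smallskip
\emph{The case $|S|=2$.} Write $S=\{1,2\}$. In $\C$ we see two noisy copies of the sign $X_1=X_2$. They agree with probability $(1+t)/2$, independently of $X$. If they agree, the common noise has mean $2\theta/(1+t)$. If they disagree, they give no information. By (\ref{binary}) this channel has $V_W\leq\frac{2t}{1+t}A$.

In $\C^\perp$ we see $X_1^*X_2^*$ multiplied by a sign of mean $t$, and this channel has $V_W\leq t^2A$. Now $2t/(1+t)<0.7$ and $t^2<0.3$. Let $T=S$ with probability $0.7$ and $T=\emptyset$ with probability $0.3$. Both required inequalities follow from lemma \ref{compare} and (\ref{dual minor}).

\smallskip
\emph{The case $|S|=3$.} Write $S=\{1,2,3\}$, and let $K\subset\{\pm1\}^3$ be the four-element group of triples with product $1$. The three coordinates on $K$ define its three partitions into pairs.

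First consider $\C$, with $Z=X_S\in K$. The sign $r=Y_1Y_2Y_3=\xi_1\xi_2\xi_3$ is independent of $X$. Observing $Y_S$ is the same as observing $r$ together with $rY_S=Z\cdot r\xi_S\in K$. Given $r$, the law of $r\xi_S$ is invariant under permutations of the coordinates. So the channel is then $W_\lambda$ with $\lambda=\E(r\xi_1\mid r)$. Explicitly, it is $W_{\lambda_+}$ with probability $m_+$ and $W_{-\mu}$ with probability $m_-$, where
\begin{align*}
m_+&=\tfrac12(1+\theta^3)=0.6945085,& m_+\lambda_+&=\tfrac12(\theta+\theta^2)=0.63145,\\
m_-&=\tfrac12(1-\theta^3)=0.3054915,& m_-\,\mu&=\tfrac12(\theta-\theta^2)=0.09855 .
\end{align*}
Note that $\mu<1/3$. Apply (\ref{positive}) with $m_+\beta=0.0405$, and (\ref{negative}):
\begin{align}
m_+V_{\lambda_+}+m_-V_{-\mu}&\leq\frac{0.59095^2}{0.63145}\,A+\Bigl(\frac{0.0405^2}{0.0630585}+\frac{0.09855^2}{0.2069415}\Bigr)D\notag\\
&\leq0.5532\,A+0.073\,D.\label{triangle}
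\end{align}

Next consider $\C^\perp$, with $Z^*=(X_2^*X_3^*,\,X_1^*X_3^*,\,X_1^*X_2^*)\in K$. The class of $Y_S^*$ modulo a common sign is the output of $W_t$ on the input $Z^*$. By (\ref{positive}) with $\beta=0.1846$,
\begin{equation}\label{star}
V_t\leq\frac{0.3483^2}{0.5329}\,A+\frac{0.1846^2}{0.4671}\,D\leq0.2278\,A+0.073\,D .
\end{equation}

Since $0.5532+3\cdot0.073+0.2278=1$, we may choose $T$ according to the following table. The last two columns show what is revealed in each of the two problems.
\begin{center}
\begin{tabular}{c|c|c|c}
$T$ & probability & $X_T$ reveals & $X^*_{S\smallsetminus T}$ reveals\\ \hline
$S$ & $0.5532$ & $Z$ & nothing\\
$\{i\}$, $i=1,2,3$ & $0.073$ each & $Z_i$ & $Z_i^*$\\
$\emptyset$ & $0.2278$ & nothing & $Z^*$
\end{tabular}
\end{center}
The right side of (\ref{triangle}) is the average of $V_W$ over the channels in the third column. The right side of (\ref{star}) is the average over the fourth column. Lemma \ref{compare} and (\ref{dual minor}) now give both inequalities, concluding the proof of lemma \ref{reduction}.
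\end{proof}

\begin{lemma}\label{euler}
A planar network with no small set has either no edges, or a single edge joining two distinct terminals.
\end{lemma}

\begin{proof}
The graph has no cycles of length at most $3$, and every vertex other than the terminals has degree $0$ or at least $4$. Suppose that a component has $n\geq3$ vertices. By Euler's formula it has at most $2n-4$ edges. On the other hand, its degrees add up to at least $4(n-2)+2$, so it has at least $2n-3$ edges. Hence every component has at most two vertices. The ends of an edge then have degree $1$, so they are the two terminals.
\end{proof}

We finish by induction on the number of edges. For the networks of lemma \ref{euler}, the sum $a(\C)+a(\C^\perp)$ equals $1$ and $2t$ respectively. Any other planar network has a small set $S$, and lemma \ref{reduction} gives
$$a(\C)+a(\C^\perp)\leq\E\bigl[a(\C_T)+a((\C_T)^\perp)\bigr].$$
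Each $\C_T$ is the code of a planar network with fewer edges. So the right side is at most $2t$, which completes the proof of theorem \ref{upper theorem}.
\end{proof}

\section{Generalizations}\label{generalizations}

\subsection{Unequal noise levels}
The violation of (\ref{TSN}) in theorem \ref{lower theorem} is about one percent. For lattices that are far from self-dual, the relation does not even give the correct order of magnitude.

\begin{theorem}
For every $R$ there is a dual pair of periodic planar lattices $\mathcal L,\mathcal L^*$ with
$$h(p_c(\mathcal L^*))>R\,\bigl(1-h(p_c(\mathcal L))\bigr).$$
\end{theorem}

\begin{proof}
We use the standard bounds
$$4x(1-x)\leq h(x)\leq2\sqrt{x(1-x)}\leq1-\tfrac12(1-2x)^2 .$$
For $0<\tau<1$, define $p<1/2$ by $(1-2p)^2=\tau$, and let $p^*=\tau/8$. Applying the middle inequality for each syndrome of $B_m$ and summing, we get
$$H_p(B_m)\leq\bigl(2\sqrt{p(1-p)}\bigr)^m=(1-\tau)^{m/2}.$$
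For the dual path,
$$1-H_{p^*}(B_m^*)\geq\tfrac12(1-2p^*)^{2m}\geq\tfrac12(1-\tau/2)^m .$$
Since $\sqrt{1-\tau}<1-\tau/2$, the hypothesis of lemma \ref{polar} holds for $B_m$ when $m$ is large. So there is a network $N$ for which $\err_p(\C(N))$ and $\err_{p^*}(\C(N^*))$ are less than $p_0$.

Let $\mathcal L$ be the square lattice with every edge replaced by $N$. Then $\mathcal L^*$ is the square lattice with every edge replaced by $N^*$. As in the proof of theorem \ref{lower theorem}, $p_c(\mathcal L)\geq p$ and $p_c(\mathcal L^*)\geq p^*$. Finally $1-h(p)\leq\tau$, while $h(p^*)\geq\frac\tau8\log_2\frac8\tau$. Take $\tau$ sufficiently small.
\end{proof}

\subsection{Networks on other surfaces}
Lemma \ref{reduction} holds for every rooted code, and planarity entered only through lemma \ref{euler}. On another fixed surface the induction stops earlier, but it still rules out reliable decoding.

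\begin{lemma}\label{surfaces}
Let $\C$ be the code of a network embedded in a closed surface of Euler characteristic $\chi\leq1$, and let $k=4-2\chi$. For $0.135\leq p\leq1/2$,
$$\err_p(\C)+\err_p(\C^\perp)\geq\tfrac12(0.135)^k .$$
\end{lemma}

\begin{proof}
Assume $p=0.135$. By (\ref{a and err}) it suffices to show that $a(\C)+a(\C^\perp)\leq2-2p^k$. By lemma \ref{reduction} and induction we may assume that there is no small set. If the terminals coincide or lie in different components, the sum equals $1$.

Otherwise, let the component of the terminals have $n$ vertices. If $n\geq3$, Euler's formula shows that it has at most $2n-2\chi$ edges, so the degrees of the two terminals add up to at most $8-4\chi$. If $n=2$, both degrees are $1$. In either case some terminal has degree at most $k$. Even an observer who knows all the other spins must guess the spin of this terminal from at most $k$ noisy copies, and fails with probability at least $p^k$. By (\ref{a and err}), $a(\C)\leq1-2p^k$.
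\end{proof}

\section{Remarks and questions}\label{questions}

We end with some problems left open by these results.

{\bf 1.} What is the value of $p_{\rm pl}$, and is it approached by series-parallel networks? The lower bound improves with any planar network in a disk satisfying $H_p(G)+H_p(G^*)<1$ at a larger $p$. The upper bound might be improved by removing larger unavoidable configurations in place of triangles and stars.

{\bf 2.} Numerically the square lattice lies slightly below the hashing bound \cite{HPPV}. By theorem \ref{lower theorem}, a proof of this cannot rely on planarity, periodicity and self-duality alone.

{\bf 3.} Theorem \ref{upper theorem} bounds the decoding threshold of the planar code on the square lattice. This threshold is expected to equal both the Nishimori point of section \ref{background} and the threshold of the toric code, but we have not proved either equality. Lemma \ref{surfaces} does not apply to the toric code, whose qubits are carried by homology classes and not by pairs of terminals. Does the bound $0.135$ hold in these two settings?

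{\bf 4.} Is there $p<\frac12(1-1/\sqrt2)$ such that $\err_p(\C)+\err_p(\C^\perp)$ is bounded away from zero for all rooted codes? Our argument gives no information when neither $\C$ nor $\C^\perp$ has words of small support.

\end{document}
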